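\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Refine}{\operatorname{Refine}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Doubly exponential spectral computations]{Doubly exponential convergence in spectral computations for birth and death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any specified eigenvalue of a birth and death chain with $n$ states can be computed with relative error $2^{-2^k}$ in $O(kn)$ elementary operations. The implied constant is absolute, and neither a starting guess nor any separation of the eigenvalues is needed. At the same cost the error can be lowered to $n^{-2^k}$, deterministically for the spectral gap and by random sampling for the other eigenvalues. For a fixed accuracy, the whole ordered spectrum is obtained in $O(n)$ operations if the error is absolute and in $O(n\log n)$ operations if it is relative. Both orders are optimal.
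\end{abstract}

\maketitle

\section{Introduction}

Consider the path with vertices $1,\dots,n$, where $n\ge2$. Let $\pi$ be a positive probability on its vertices and $\nu$ a positive measure on its edges. Set
\[
 \mathcal E(f,f)=\sum_{v=1}^{n-1}\nu(v,v+1)[f(v+1)-f(v)]^2,
\]
and let $0=\lambda_0<\lambda_1<\dots<\lambda_{n-1}$ be the eigenvalues of the tridiagonal matrix $M$ that represents $\mathcal E$ in $\ell^2(\pi)$. Then $-M$ generates the birth and death chain with rates $\nu(v,v\pm1)/\pi(v)$, and $\lambda_1$ is its spectral gap. Every finite irreducible birth and death chain arises in this way.

An \emph{operation} is an exact addition, subtraction, multiplication, division or comparison of real numbers. Algorithms use finitely many rational constants, and the usual bookkeeping has unit cost. Constants in $O(\cdot)$ are absolute unless stated otherwise.

Chen and Saloff-Coste \cite{CS} give two schemes for $\lambda_1$, each with $O(n)$ operations per step. The first converges exponentially at an undetermined rate. The second is a dichotomy, which extends to every $\lambda_i$. Given $L_0<\lambda_i<U_0$, it has error $(U_0-L_0)2^{-k}$ after $k$ steps \cite[Theorems 1.4 and 3.4]{CS}. This rate is independent of $n$, and it yields the whole spectrum, to a fixed absolute accuracy, in $O(n^2)$ operations.

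Newton and Rayleigh quotient iterations are faster near an eigenvalue, but the neighborhood depends on the chain. M.-F.~Chen \cite{Ch1,Ch2} gives effective starting values and globally convergent variants for extreme eigenvalues. For the dqds algorithm, Li, Gu and Parlett \cite{LGP} prove a worst-case rate comparable to that of the dichotomy. Renegar \cite{Ren} obtains the dependence $\log\log(1/\epsilon)$ on the error $\epsilon$ for zeros of polynomials, at a cost superlinear in the degree. Divide and conquer methods find all eigenvalues of a symmetric tridiagonal matrix of norm at most one, with absolute error $\epsilon$, in $n\log^{O(1)}(n/\epsilon)$ operations \cite{BP,GE,Rei,So}. We know of no earlier worst-case bound that is linear in $n$ and improves on the exponential convergence of the dichotomy. The first theorem provides one.

\begin{thm}[Doubly exponential convergence]\label{t1}
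There is a deterministic algorithm which, given $\pi,\nu$, $1\le i<n$ and $k\ge1$, uses $O(kn)$ operations and returns $\hat\lambda$ with
\[
 |\hat\lambda-\lambda_i|\le 2^{-2^k}\lambda_i .
\]
\end{thm}

Thus relative error $\epsilon$ costs $O(n\log\log(1/\epsilon))$. For $\epsilon=1/n$ this still exceeds the cost of reading the chain. The next theorem removes the excess.

\begin{thm}[Polynomial accuracy in linear time]\label{t2}
There is an algorithm with the same input which always returns $\hat\lambda$ with
\[
 |\hat\lambda-\lambda_i|\le n^{-2^k}\lambda_i .
\]
For the spectral gap it is deterministic and uses $O(kn)$ operations. For $i\ge2$ it uses random bits, and its expected number of operations is $O(kn)$ on every input.
\end{thm}

\begin{thm}[The whole spectrum]\label{t3}
For $0<\epsilon\le1/2$, one can deterministically compute $\hat\lambda_1,\dots,\hat\lambda_{n-1}$ such that
\begin{itemize}
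\item[(1)] $|\hat\lambda_j-\lambda_j|\le\epsilon\lambda_{n-1}$ for all $j$, in $O(n\log^5(1/\epsilon))$ operations;
\item[(2)] $|\hat\lambda_j-\lambda_j|\le\epsilon\lambda_j$ for all $j$, in $O(n\log n+n\log^5(1/\epsilon))$ operations.
\end{itemize}
\end{thm}

Proposition \ref{p-lower} shows that Theorems \ref{t1}--\ref{t2} are optimal in $n$ for fixed $k$ and in $k$ for fixed $n\ge4$, and that Theorem \ref{t3} is optimal in $n$. We do not prove that $kn$ operations are necessary when both parameters grow. The results concern exact arithmetic. The constants are large, and no claim is made about floating point performance.

Several ideas are borrowed. The elimination in Section 2 is the static condensation of structural dynamics \cite{CB}; see \cite{EV} for related error bounds. Shrinking a path while narrowing a search interval is due to Frederickson \cite{Fr}, and jumping to a cluster of zeros appears in \cite{Ren}. The main new points are an accounting in which each eigenvalue is charged $O(1)$ times per level of a recursion, and a way to delete long stretches of the path. Other sources are named where they are used.

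Section 2 sets up the tools and finds a starting interval. Theorems \ref{t1}, \ref{t2} and \ref{t3} are proved in Sections 3, 4 and 5, respectively. Section 6 contains the lower bounds, and the proofs of two lemmas are deferred to the appendix.

\section{Basic setup and a starting interval}

\subsection{Pencils and elimination}
A \emph{pencil} $P=(A,B)$ is a pair of symmetric bilinear forms on a real space of finite dimension $|P|$, with $B$ positive definite. The \emph{quotient} of a vector $f\ne0$ is $A(f,f)/B(f,f)$. The eigenvalues $\lambda_j(P)$, in nondecreasing order, are labelled by consecutive integers, and the first label is part of the data. We set $\lambda_j(P)=-\infty$ for smaller $j$ and $\lambda_j(P)=+\infty$ for larger $j$.

By interlacing, restriction to a subspace of codimension $r$ lowers the number of eigenvalues in any half-line by an amount between $0$ and $r$.

\begin{defn}
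A pencil $P'$ is \emph{$(c,R)$-close} to $P$ if, for every $j$, the numbers $\lambda_j(P)-c$ and $\lambda_j(P')-c$ either both vanish, or have the same sign and have reciprocals that differ by at most $1/R$.
\end{defn}

For fixed $c$, the quantities $1/R$ add up along a sequence of close pencils. If $P'$ is $(c,R)$-close to $P$, and one of $\lambda_j(P),\lambda_j(P')$ is within $d\le R/2$ of $c$, then the other is within $2d$ of $c$. Hence
\begin{equation}\label{e-close}
 |\lambda_j(P)-\lambda_j(P')|\le 2d^2/R .
\end{equation}

\begin{lem}\label{l-elim}
Let $S$ be a subspace such that $P|_S$ has no eigenvalue in $(c-R,c+R)$, and let $W$ be its orthogonal complement for $H=A-cB$. Let the first label of $P|_W$ exceed that of $P$ by the number of eigenvalues of $P|_S$ below $c$. Then $P|_W$ is $(c,R)$-close to $P$.
\end{lem}

\begin{proof}
The space is the $H$-orthogonal direct sum of $S$ and $W$, so the signs agree by Sylvester's law of inertia. Suppose first that $H$ is nondegenerate. For $U=S,W$, define $G_Uf\in U$ by $H(G_Uf,g)=B(f,g)$ for all $g\in U$. Define $G$ in the same way for the whole space. These operators are self-adjoint for $B$, and $G=G_S+G_W$. Their nonzero eigenvalues are the numbers $1/(\lambda-c)$, where $\lambda$ runs over the spectrum of the corresponding pencil. Thus $\|G-G_W\|\le1/R$. Weyl's inequality, applied from the top of the spectrum for positive eigenvalues and from the bottom for negative ones, gives the claim.

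If $H$ is degenerate, add $\eta B|_W$ to it on the summand $W$ and let $\eta\downarrow0$.
\end{proof}

\subsection{Models}
We need a class of pencils that is preserved by local eliminations.

\begin{defn}
A \emph{model} is a pencil given in a basis divided into groups
\[
 V_0,\ e_1,\ V_1,\ \dots,\ e_r,\ V_r .
\]
Each \emph{separator} $e_s$ is one vector. Each \emph{cell} $V_s$ has between $0$ and $64$ vectors and is identified with its span. Both forms vanish on any pair of basis vectors not contained in one of the sets $\{e_s\}\cup V_s\cup\{e_{s+1}\}$, where $e_0,e_{r+1}$ are omitted.
\end{defn}

A tridiagonal pencil is a model with empty cells. Given a model of order $m$, sweep from left to right, merging $V_{s-1},e_s,V_s$ into one cell whenever they have at most $64$ vectors in total. Afterwards $65r\le2m$. So, at a cost of $O(m)$, we may always assume that
\begin{equation}\label{e-sep}
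 r\le m/32 .
\end{equation}

\begin{lem}\label{l-count}
For a model of order $m\ge1$, the numbers of eigenvalues below, at and above a given $x$ can be found in $O(m)$ operations.
\end{lem}

\begin{proof}
We compute the inertia of $H=A-xB$ from left to right. Suppose that all that remains to the left of $e_s$ is a space of dimension at most one, coupled only to $e_s$. Let $U$ be the span of this space, $e_s$ and $V_s$. While $H|_U\ne0$, choose $f\in U$ with $H(f,f)\ne0$, record its sign, and split it off $H$-orthogonally. This affects only $U$ and $e_{s+1}$. Once $H|_U=0$, the vectors of $U$ orthogonal to $e_{s+1}$ lie in the kernel of $H$. Count and discard them. A space of dimension at most one remains, and the step costs $O(1)$.
\end{proof}

We call this computation a \emph{count}. It compares $x$ with any $\lambda_j(P)$. We also use the fact that a median of $m$ numbers can be found in $O(m)$ operations \cite{BFPRT}.

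\subsection{A starting interval}

\begin{prop}\label{p-start}
For $1\le i<n$, a number $a$ with $a<\lambda_i<3a$ can be found in $O(n)$ operations.
\end{prop}

\begin{proof}
Passing from $f$ to $g_v=\nu(v,v+1)[f(v+1)-f(v)]$ shows that $\lambda_1,\dots,\lambda_{n-1}$ are the eigenvalues of
\begin{equation}\label{e-edge}
 A(g,g)=\sum_{v=1}^n\frac{(g_v-g_{v-1})^2}{\pi(v)},\qquad
 B(g,g)=\sum_{v=1}^{n-1}\frac{g_v^2}{\nu(v,v+1)},
\end{equation}
where $g_0=g_n=0$. Both forms are tridiagonal and positive definite.

In round $l=1,2,\dots$, let $\lambda$ be the eigenvalue with label $i$ of the current pencil, and put $\kappa=2^{l+3}$. The basis vectors in odd positions are orthogonal for both forms. Let $R$ be a median of their quotients. Two counts distinguish the following cases.
\begin{itemize}
\item If $\lambda<R/\kappa$, apply Lemma \ref{l-elim}, with $c=0$, to the span of the odd vectors with quotient at least $R$. This changes $1/\lambda$ by at most $1/(\kappa\lambda)$.
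\item If $\lambda>\kappa R$, apply it to the pencil $(B,A)$ and the span of the odd vectors with quotient at most $R$. This changes $\lambda$ by at most $\lambda/\kappa$.
\item Otherwise, use $O(l)$ counts to find $z$ with $z\le\lambda\le2z$, and stop.
\end{itemize}
After an elimination, take as a basis the projections of the surviving basis vectors along $S$. Each is modified only by its eliminated neighbors, so both forms remain tridiagonal.

Each elimination removes at least a quarter of the dimension, so the total cost is $O(\sum_l l(3/4)^ln)=O(n)$. Since $\sum_l2^{-l-3}=1/8$, we have $7/8\le\lambda/\lambda_i\le8/7$ throughout. In particular the pencil never becomes empty, the procedure stops, and $a=4z/5$ is as required.
\end{proof}

\section{Convergence to a specified eigenvalue}

\subsection{Two steps of linear cost}
The first step shrinks a model that has many distant eigenvalues. Its choice of pivots is that of Bunch and Parlett \cite{BuP}.

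\begin{lem}\label{l-far}
Suppose a model of order $m$ has at least $m/8$ eigenvalues at distance at least $\rho$ from $c$. In $O(m)$ operations one can construct a $(c,\rho/128)$-close model of order at most $(1-2^{-10})m$.
\end{lem}

\begin{proof}
By interlacing and \eqref{e-sep}, the cells have at least $m/8-2r\ge m/16$ such eigenvalues in total. So at least $m/1024$ cells have one. In each of these cells, compute a $B$-orthogonal basis. Let $h$ be the matrix of $H=A-cB$ in the normalized basis; the squares of its entries can be computed without square roots.

Put $R=\rho/128$. Some entry of $h$ has modulus at least $\rho/64=2R$. If a diagonal entry has modulus at least $R$, select the corresponding vector. Otherwise select two vectors whose off-diagonal entry has modulus at least $2R$. In both cases the selected block of $h$ has no eigenvalue in $(-R,R)$.

Apply Lemma \ref{l-elim} to the span $S$ of all selected vectors. Project the other basis vectors to $W$ along $S$. A cell vector stays in its cell, and a separator changes only by vectors of the two adjacent cells. The result is therefore a model, computed in $O(1)$ operations per cell and separator.
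\end{proof}

The second step finds a point of any interval that holds most of the spectrum, however short that interval is.

\begin{lem}\label{l-med}
For a model of order $m\ge1$, one can find in $O(m)$ operations a number $x$ such that each of $(-\infty,x]$ and $[x,\infty)$ contains at least $31m/128$ eigenvalues.
\end{lem}

\begin{proof}
In each cell, choose a nonzero vector, pass to the subspace of the cell orthogonal to it for both $A$ and $B$, and repeat. Each choice costs at most two dimensions. We obtain at least $(m-r)/2\ge31m/64$ vectors that are orthogonal for both forms. Their quotients are the eigenvalues of a restriction of the pencil. By interlacing, a median of these quotients has the stated property.
\end{proof}

\subsection{The algorithm}
Fix a model $P_*$ and a finite eigenvalue $\lambda=\lambda_i(P_*)$. The procedure below takes a model $P$, numbers $c$ and $w>0$, and a power of two $t\ge16$. It is first called with $P=P_*$. Its purpose is to turn an approximation $c$ of $\lambda$ with error $w$ into one with error $\delta=2^{-t}w$.

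\medskip
\noindent\textbf{Algorithm} $\Refine(P,c,w,t)$.
\begin{itemize}
\item[1.] Set $Q=P$ and $\rho=2^{5t}w$. While $\rho>2^{4t}w$ and at least $|Q|/8$ eigenvalues of $Q$ are at distance at least $\rho$ from $c$, replace $Q$ by the model of Lemma \ref{l-far} and then divide $\rho$ by $2^{16}$.
\item[2.] If $\rho=2^{4t}w$ or $t=16$, perform $t+2$ dichotomy steps for $\lambda_i(Q)$ starting from $[c-2w,c+2w]$, and return the midpoint of the last interval.
\item[3.] Compute $x$ for $Q$ as in Lemma \ref{l-med}. If $|\lambda_i(Q)-x|\le\delta/2$, return $x$.
\item[4.] Set $c'=\Refine(Q,c,w,t/2)$ and return $\Refine(Q,c',2^{-t/2}w,t/2)$.
\end{itemize}
\medskip

From now on $Q$ and $\rho$ denote the values at the end of step 1. Since $16$ divides $t$ and $128\sum_{l\ge1}2^{-16l}<1/256$,
\begin{equation}\label{e-step1}
 2^{4t}w\le\rho\le2^{5t}w,\qquad Q\text{ is $(c,256\rho)$-close to }P .
\end{equation}
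Say that a call is \emph{valid} if $|c-\lambda|\le w$ holds for it and for all its ancestors.

\begin{lem}\label{l-fid}
In a valid call, the following hold.
\begin{itemize}
\item[(1)] $|\lambda_i(Q)-\lambda|\le\delta/4$.
\item[(2)] If $\delta/4\le|\lambda_j(Q)-\lambda|\le2\rho$, then $\delta/8\le|\lambda_j(P_*)-\lambda|\le4\rho$.
\end{itemize}
\end{lem}

\begin{proof}
Index the call and its successive ancestors by $q=0,\dots,p$, and put $Q_{p+1}=P_*$. By step 4, $t_q=2^qt$, $w_q\ge w$ and $\delta_q\le\delta$. By \eqref{e-step1},
\[
 \rho_q\ge2^q\rho,\qquad w_q^2/\rho_q\le2^{-3t_q}\delta .
\]
Fix $j$ and set $d_q=|\lambda_j(Q_q)-\lambda|$. If one of $d_q,d_{q+1}$ is at most $d$, where $d\le4\rho_q$, then \eqref{e-close} gives
\begin{equation}\label{e-drift}
 |d_q-d_{q+1}|\le\frac{2(d+w_q)^2}{256\rho_q}\le\frac{d^2+w_q^2}{64\rho_q}.
\end{equation}

For $j=i$ we have $d_{p+1}=0$. Use \eqref{e-drift} with $d=w_q$ for $q=p,\dots,0$. Inductively, $d_q\le\delta\sum_{s\ge q}2^{-3t_s}\le\delta/4$, which proves (1).

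For (2), go in the other direction. As long as $d_q\le2d_0$, \eqref{e-drift} with $d=2d_0$ gives
\[
 |d_{q+1}-d_q|\le\frac{d_0^2}{16\cdot2^q\rho}+2^{-3t_q}\delta
 \le\bigl(2^{-q-3}+4\cdot2^{-3t_q}\bigr)d_0 .
\]
These bounds sum to less than $d_0/2$. Hence $d_0/2\le d_q\le2d_0$ for all $q\le p+1$.
\end{proof}

\begin{prop}\label{p-main}
Let $\mathcal N(y)$ be the number of eigenvalues of $P_*$ within distance $y$ of $\lambda$. If $|c_*-\lambda|\le w_*$, then $\Refine(P_*,c_*,w_*,t_*)$ returns a number within $2^{-t_*}w_*$ of $\lambda$ after
\begin{equation}\label{e-cost}
 O\Bigl(|P_*|+\sum_s\mathcal N(2^{6s}w_*)\Bigr)
\end{equation}
operations. The sum is over the powers of two $s$ with $16\le s\le t_*$.
\end{prop}

\begin{proof}
We show by induction on $t$ that a valid call returns a number within $\delta$ of $\lambda$. By Lemma \ref{l-fid}(1), the starting interval in step 2 contains $\lambda_i(Q)$. A number returned in step 2 or 3 is within $\delta/2$ of $\lambda_i(Q)$, hence within $\delta$ of $\lambda$. In step 4 the first call is valid. By induction the second is valid too, and its error is at most $2^{-t/2}2^{-t/2}w=\delta$.

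The numbers $2^s$ are prepared by $O(\log t_*)$ squarings, which \eqref{e-cost} covers since $\mathcal N\ge1$. Apart from its recursive calls, a call costs $O(|P|)$. Indeed, the orders decrease geometrically in step 1. In step 2, either $t=16$ or $|Q|\le(1-2^{-10})^{t/16}|P|$, so $t|Q|=O(|P|)$. It thus remains to bound the sum of $|Q|$ over the calls that reach step 4.

In such a call, the loop in step 1 ended because fewer than $|Q|/8$ eigenvalues were at distance at least $\rho$ from $c$. All other eigenvalues are within $2\rho$ of $\lambda$. The test in step 3 failed, so $|x-\lambda|>\delta/4$. By Lemma \ref{l-med}, at least $31|Q|/128$ eigenvalues are then at distance more than $\delta/4$ from $\lambda$. As $31/128-1/8>1/9$, Lemma \ref{l-fid}(2) yields
\begin{equation}\label{e-charge}
 |Q|\le9\,\#\bigl\{j:\ 2^{-t-3}w\le|\lambda_j(P_*)-\lambda|\le2^{5t+2}w\bigr\}.
\end{equation}
The calls with a given $t$ have $w=2^{-lt}w_*$ for distinct integers $l\ge0$. Since $6t+5<7t$, a label $j$ is counted in \eqref{e-charge} for at most seven of them, and only if $|\lambda_j(P_*)-\lambda|\le2^{6t}w_*$. These calls therefore contribute at most $63\,\mathcal N(2^{6t}w_*)$.
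\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $P_*$ consist of $\mathcal E$ and the inner product of $\ell^2(\pi)$, with labels starting at $0$. Take $a$ from Proposition \ref{p-start} and run $\Refine(P_*,2a,a,2^{k+3})$. The sum in \eqref{e-cost} has $k$ terms, each at most $n$.
\end{proof}

\begin{rem}
Proposition \ref{p-main} does not require $A$ to be positive. It gives any specified eigenvalue of any real symmetric tridiagonal matrix $J$ of order $n$, with error $2^{-2^k}\|J\|$, in $O(kn)$ operations.
\end{rem}

\section{Polynomial accuracy in linear time}

To prove Theorem \ref{t2}, we arrange that the terms of \eqref{e-cost} with $s$ below a small multiple of $\log n$ are negligible. We first find an interval that contains $\lambda_i$ and few other eigenvalues. There may still be many eigenvalues just outside it. These are removed by deleting parts of the path.

\subsection{Pr\"ufer angles}
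For real $x$, let vertex $v$ act on pairs $(f,g)$ by two shears:
\[
 \text{first }\ f\leftarrow f+g/\nu(v-1,v)\ \ (\text{omitted if }v=1),\qquad
 \text{then }\ g\leftarrow g-x\pi(v)f .
\]
Started from $(1,0)$, this is the recursion used in \cite[Section 3]{CS}, up to sign. The number $x$ is an eigenvalue of $M$ exactly when $g=0$ after vertex $n$.

Measure the direction of $(f,g)$ clockwise from $(1,0)$, in half-turns. Deforming each shear from the identity lifts it to an increasing bijection of $\mathbb R$ that commutes with $\theta\mapsto\theta+1$. For a segment $I$ of consecutive vertices, let $\Phi^I_x$ be the composition of these maps. It is continuous and nondecreasing in $x$. It is strictly increasing in $x$ when $|I|\ge2$, because $f$ cannot vanish at two consecutive vertices. When $|I|=1$, we have $|\Phi_x^I-\Phi_y^I|<1$.

Put $\theta_0=0$ and $\theta_v(x)=\Phi_x^{\{1,\dots,v\}}(0)$. Since $\theta_n(0)=0$, we have $\theta_n(\lambda_j)=j$. An angle is stored as its integer part together with a direction vector. One step of the recursion, or the integer part of a difference of two angles, then costs $O(1)$.

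The next lemma, proved in the appendix, says that a segment with enough rotation forgets the incoming direction, up to a small change of $x$.

\begin{lem}\label{l-forget}
There is an absolute positive integer $C_0$ with the following property. Let $u>0$, $R\ge1$ and $z^-,z^+\in[x-Ru,x+Ru]$. Let $I$ consist of two consecutive segments $I_1,I_2$ with
\[
 \sup_\theta\bigl[\Phi^{I_s}_{z^+}(\theta)-\Phi^{I_s}_{z^-}(\theta)\bigr]\ge C_0R,\qquad s=1,2 .
\]
Then some map $S(\theta)=\beta+\lfloor\theta-\alpha\rfloor$ satisfies $\Phi^I_x\le S\le\Phi^I_{x+u}$.
\end{lem}

\subsection{Shortening the path}

\begin{prop}\label{p-cut}
Suppose we are given $x^\pm$, $z^-<z^+$, $u>0$ and an integer $R\ge1$ with
\[
 x^-<\lambda_i\le x^+-u,\qquad |z^\pm-\lambda_i|\le Ru .
\]
Let $p$ be the number of eigenvalues of $M$ in $[x^-,x^+]$. In $O(n)$ operations one can construct a tridiagonal pencil $P'$ of order at most $n$ that has $O(pR)$ eigenvalues in $(z^-,z^+)$ and satisfies $\lambda_i\le\lambda_i(P')\le\lambda_i+u$.
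\end{prop}

\begin{proof}
As in renormalized oscillation theory \cite{Te}, consider
\[
 D_v=\lfloor\theta_v(x^+)-\theta_v(x^-)\rfloor,\qquad
 Z_v=\lfloor\theta_v(z^+)-\theta_v(z^-)\rfloor .
\]
By monotonicity and periodicity, both sequences are nondecreasing, $D_n\le p$, and $Z$ has increments at most one. Also, for $I=\{v+1,\dots,v'\}$ and every $\theta$,
\begin{equation}\label{e-Z}
 \bigl|\Phi^I_{z^+}(\theta)-\Phi^I_{z^-}(\theta)-(Z_{v'}-Z_v)\bigr|\le2 .
\end{equation}
To see this, translate $\theta$ by an integer into $\theta_v(z^-)+[0,1)$ for the upper bound, and into $\theta_v(z^-)+(-1,0]$ for the lower bound.

\emph{Construction.} Put $q=C_0R+2$. Consider each maximal run $v_0,\dots,v_1$ on which $D$ is constant. If $Z_{v_1}-Z_{v_0}>4q$, divide $\{v_0+1,\dots,v_1\}$ into consecutive segments $E,F,E'$ such that $Z$ grows by exactly $2q$ across each of $E$ and $E'$. Delete $F$. At most $p+2$ pieces of the path remain, and the total growth of $Z$ across them is $O(pR)$.

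For a remaining piece $I=\{v+1,\dots,v'\}$, consider the condition
\begin{equation}\label{e-bc}
 \Phi^I_x(\theta_v(x^-))\in\gamma+\mathbb Z,\qquad
 \gamma=\begin{cases}\theta_{v'}(x^-)&\text{if }v'<n,\\0&\text{if }v'=n.\end{cases}
\end{equation}
It prescribes the ratio $g/f$ at both ends, independently of $x$. Its solutions $x$ are therefore the eigenvalues, in $\ell^2(\pi|_I)$, of the Dirichlet form of $I$ plus two terms $\sigma f(v+1)^2+\sigma'f(v')^2$. The coefficients are read off from the recursion at $x^-$. An infinite coefficient means that $f$ vanishes at that vertex, which is then removed. Let $P'$ be the direct sum of these pencils. By \eqref{e-Z}, it has $O(pR)$ eigenvalues in $(z^-,z^+)$.

\emph{Labels.} Define $\theta'(x)$ like $\theta_n(x)$, but for each deleted segment $F=\{v+1,\dots,v'\}$ replace $\Phi^F_x$ by
\[
 \Gamma(\theta)=\theta_{v'}(x^-)+\lfloor\theta-\theta_v(x^-)\rfloor .
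\]
By \eqref{e-bc} and periodicity, $P'$ has exactly $\lfloor\theta'(x)\rfloor-\lfloor\theta_n(x^-)\rfloor$ eigenvalues in $(x^-,x]$, for $x>x^-$. Give the label $\lfloor\theta_n(x^-)\rfloor+1$ to its first eigenvalue above $x^-$. Since $\theta_n(x^-)<i$, for $x>x^-$ we get
\[
 \lambda_i(P')\le x\quad\Longleftrightarrow\quad\theta'(x)\ge i .
\]

\emph{Comparison.} For $x\ge x^-$ we have $\Gamma\le\Phi^F_{x^-}\le\Phi^F_x$. So $\theta'(x)\le\theta_n(x)$, and $\lambda_i(P')\ge\lambda_i$.

Now let $x=\lambda_i$, and fix a run in which a deletion took place. For $v$ in the run, the interval
\[
 J_v=[\theta_v(x^-),\ \theta_v(x^+)-D_v]
\]
has length less than one. Say that a map associated with $\{v+1,\dots,v'\}$ \emph{respects the intervals} if it sends $J_v+l$ into $J_{v'}+l$ for every integer $l$. Since $D$ is constant on the run, each $\Phi_y$ with $x^-\le y\le x^+$ respects the intervals. So does $\Gamma$.

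Each of $E,E'$ splits into two segments across which $Z$ grows by $q$. By \eqref{e-Z} and Lemma \ref{l-forget}, there are step maps with
\[
 \Phi^E_x\le S\le\Phi^E_{x+u},\qquad \Phi^{E'}_x\le S'\le\Phi^{E'}_{x+u}.
\]
These inequalities show that $S$ and $S'$ respect the intervals. Each has its values in a single coset of $\mathbb Z$. Write $F=\{v+1,\dots,v'\}$. Then all values of $S$ lie in $J_v+\mathbb Z$, and $S'$ is constant on each $J_{v'}+l$. Consequently
\[
 \Phi^{E'}_x\Phi^F_x\Phi^E_x\le S'\Phi^F_xS=S'\Gamma S\le\Phi^{E'}_{x+u}\Gamma\Phi^E_{x+u}.
\]
Composing along the path gives $i=\theta_n(\lambda_i)\le\theta'(\lambda_i+u)$. Hence $\lambda_i(P')\le\lambda_i+u$.
\end{proof}

\subsection{An interval with few eigenvalues}
Let $b$ be the least power of two with $b\ge2^k\log_2n$, and put $\epsilon=2^{-b}$. If $n$ is bounded or $b>n^{1/10}$, then $\log b=O(k)$ and Theorem \ref{t2} follows from Theorem \ref{t1}. We therefore assume that $n$ exceeds a large absolute constant and that $b\le n^{1/10}$. By Proposition \ref{p-start} and a rescaling of $\nu$, we also assume that $1<\lambda_i<3$.

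Let $t$ be the largest power of two with $2^t\le n^{1/100}$. Put $K=2^t$ and $L=K^{28}$, and note that $K>n^{1/200}$.

\begin{lem}\label{l-window}
One can find $x^\pm\in[0,4]$ such that $x^--\epsilon\le\lambda_i\le x^++\epsilon$ and only $O(n/L)$ eigenvalues satisfy $x^-\le\lambda_j\le x^+$. The cost is $O(n)$, deterministically if $i=1$ and in expectation otherwise.
\end{lem}

\begin{proof}
We describe $y^\pm\in[1,3]$ such that $y^-\le\lambda_i\le y^+$ and $(y^-,y^+)$ contains $O(n/L)$ eigenvalues. It then suffices to compute $x^-\in(y^-,y^-+\epsilon]$ and $x^+\in[y^+-\epsilon,y^+)$.

Divide the path into $\lfloor n/L\rfloor$ blocks of $L$ vertices and a remainder. Let $N(x)$ and $N_s(x)$ be the numbers of eigenvalues below $x$ of $M$ and of its principal submatrix on block $s$. Removing the coupling between two blocks changes such a number by at most one. As $L^2\le n$,
\begin{equation}\label{e-blocks}
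 N(x)=\sum_sN_s(x)+O(n/L).
\end{equation}

\emph{The case $i=1$.} Let $\mu_s$ be the second smallest eigenvalue of block $s$. By interlacing $\mu_s\ge\lambda_1$. By \eqref{e-blocks}, we may take $y^-=1$ and $y^+=\min\{3,\min_s\mu_s\}$. Comparing one $\mu_s$ with a given number costs $O(L)$.

Finding a minimum by such comparisons is treated in \cite{GGKLS}, and the following simple version is enough here. Ignore the values $\mu_s\ge3$. Keep a stack whose entry at height $h$ is a value together with the half-open dyadic subinterval of $[1,3)$ of generation $h$ that contains it. The intervals will be nested, and an empty stack has top interval $[1,3)$. For each new value, pop entries while the value lies to the left of the top interval. If it then lies in the top interval and the height is less than $b+2$, push it with the half that contains it. Otherwise discard it.

Among the intervals of generation $b+2$ that contain a value seen so far, the leftmost always contains a value on the stack. At the end, locate each of the at most $b+2$ survivors by dichotomy. There are $O(n/L+b^2)$ comparisons, which cost $O(n)$ in total.

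\emph{The general case.} We sample, as in the selection algorithm of \cite{FR}. Draw $KL^2$ blocks independently and uniformly. Their direct sum has order $m=KL^3\le n^{0.85}$. Denote its eigenvalues by $\tilde\lambda_0\le\dots\le\tilde\lambda_{m-1}$ and its counting function by $\tilde N$. The line splits into at most $n+1$ intervals on each of which every $N_s$ is constant. By Hoeffding's inequality and \eqref{e-blocks}, there is an absolute $C_1$ such that
\[
 \sup_x|\tilde N(x)/m-N(x)/n|\le\eta:=C_1/L
\]
with probability at least $1-2(n+1)e^{-2K}\ge1/2$.

Let $y^-,y^+$ be the sample eigenvalues with labels $\lfloor(i/n-2\eta)m\rfloor$ and $\lceil(i/n+2\eta)m\rceil$, truncated to $[1,3]$. On the event above, they enclose $\lambda_i$, and $O(\eta n)$ eigenvalues lie strictly between them. Dichotomy gives $x^\pm$ in $O(bm)=O(n)$ operations. Finally, check the conclusion of the lemma with four counts, and sample again if it fails.
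\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Take $x^\pm$ from Lemma \ref{l-window}. If one of them is within $\epsilon$ of $\lambda_i$, return it. Otherwise $x^-+\epsilon<\lambda_i<x^+-\epsilon$. One count identifies the endpoint $c$ nearest to $\lambda_i$. Find $d=\epsilon K^l$, with $l\ge0$ an integer, such that
\[
 d\le|\lambda_i-c|\le Kd .
\]
Since $l\le(b+2)/t=O(2^k)$, binary search on $l$ needs $O(k)$ counts. The required powers are formed by repeated squaring.

Put $u=d/K$, so that $|\lambda_i-c|\le K^2u$. Apply Proposition \ref{p-cut} with $z^\pm=c\pm K^{27}u$ and $R=2K^{27}$. The pencil $P'$ has $O(Rn/L)=O(n/K)$ eigenvalues in $(z^-,z^+)$, and $|\lambda_i(P')-c|\le2K^2u$. Compute
\[
 c'=\Refine(P',c,2K^2u,4t).
\]
All radii in \eqref{e-cost} are at most $2K^{26}u$, so only eigenvalues in $(z^-,z^+)$ are counted. The cost is $O(n+(n/K)\log t)=O(n)$, and $|c'-\lambda_i|\le2u\le1$.

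Finally, run $\Refine(P_*,c',2u,b)$ on the pencil of the original chain. The error is at most $\epsilon\le n^{-2^k}\lambda_i$. For $s\le t/7$ we have $2^{6s}\cdot2u\le d$, and $[\lambda_i-d,\lambda_i+d]\subset[x^-,x^+]$. These terms of \eqref{e-cost} thus sum to $O((n/L)\log t)=O(n)$. There are $O(\log(b/t))=O(k)$ other terms, each at most $n$.
\end{proof}

\section{The whole spectrum}

\subsection{Absolute error}
Two polynomials of degree at most $s$ can be multiplied, and one can be evaluated at $s$ points, in $O(s\log^3(2s))$ operations \cite[Chapters 8 and 10]{GG}. As in \cite{BP}, we combine this with divide and conquer. The difference is that we stop merging at a length determined by the accuracy alone.

\begin{lem}\label{l-abs}
Let $J$ be a real symmetric tridiagonal matrix of order $m$ with $\|J\|\le1$, given by its diagonal entries $a_v$ and the squares $b_v$ of its off-diagonal entries. For an integer $K\ge4$, its eigenvalues can be listed in order, each with error at most $1/K$, in $O(m\log^5K)$ operations.
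\end{lem}

\begin{proof}
Replace each vanishing $b_v$ by $K^{-4}$. This moves the eigenvalues by at most $1/(2K)$. It remains to locate them on the grid of mesh $1/(2K)$ in $[-2,2]$.

The ratios of consecutive leading minors of $x-J$ satisfy
\[
 r_v=x-a_v-b_{v-1}/r_{v-1},\qquad r_0=\infty,\quad b_0=1 .
\]
Parametrize the projective line by $\theta$ modulo $1$, so that $r$ increases from $-\infty$ to $\infty$ on $(0,1)$ and vanishes at $1/2$. Lift each step to an increasing bijection of $\mathbb R$ that sends $0$ into $(0,1)$. For a segment $I$, let $\Psi^I_x$ be the composition. Then $\Psi^I_x(0)$ increases with $x$ and lies in $(0,|I|)$. For the whole path, it equals $j-1/2$ at the $j$th eigenvalue.

For a segment with $|I|\le K$, store two things. The first is its $2\times2$ transfer matrix, a polynomial in $x$ of degree at most $|I|$. The second is, for each integer $1\le j\le2|I|$, the first grid point, if any, at which $\Psi^I_x(0)\ge j/2$.

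From these data we can find the transfer matrix and $\lfloor\Psi_x^I(0)\rfloor$ at any $s$ grid points, where $|I|\le s=O(K)$, in $O(s\log^3K)$ operations. After that, applying $\Psi^I_x$ to an angle costs $O(1)$, because it maps $[l,l+1)$ onto $\Psi^I_x(0)+[l,l+1)$.

The data of a segment of length $s$ follow from those of its two halves by one matrix product and $2s$ simultaneous binary searches on the grid. This costs $O(s\log^4K)$. Hence the data for a partition of the path into $\lceil m/K\rceil$ segments of length at most $K$ cost $O(m\log^5K)$. If $m\le K$, we are done. Otherwise, evaluate each segment on the whole grid and compose the maps at each grid point. This costs $O(m\log^3K)$ and gives the number of eigenvalues below every grid point.
\end{proof}

\subsection{Relative error}
Represent the chain as a string: place masses $\pi(v)$ at points $y_1<\dots<y_n$, with $y_{v+1}-y_v=1/\nu(v,v+1)$. A \emph{product} is a number $\mu r$, where $\mu$ is a mass and $r$ is its distance to one of its neighbors. Thus the products are the reciprocals of the rates.

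A \emph{move} selects a smallest product, carries the mass $\mu$ over the distance $r$, and merges it with that neighbor. This is a variant of the decimation of Ma, Dasgupta and Hu \cite{MDH}. The following bound, proved in the appendix, does not depend on the number of moves.

\begin{lem}\label{l-move}
After any sequence of moves whose products are all at most $h$, the eigenvalues $\lambda_j'$ of the resulting chain satisfy
\[
 |\lambda_j^{-1/2}-(\lambda_j')^{-1/2}|\le6\sqrt h,\qquad 1\le j<n .
\]
Here $\lambda_j'=\infty$ if at most $j$ masses remain.
\end{lem}

\begin{proof}[Proof of Theorem \ref{t3}]
The matrix $M$ is similar to a symmetric tridiagonal matrix with squared off-diagonal entries $M(v,v+1)M(v+1,v)$. Moreover, $\lambda_{n-1}$ lies between $\max_vM(v,v)$ and twice this number. So (1) follows from Lemma \ref{l-abs}.

For (2), let $K$ be an integer of order $C/\epsilon$, with $C$ a large absolute constant. Repeat the following stage until one mass remains.

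Let $h$ be the smallest product of the current chain and $\lambda_j'$ its eigenvalues. Let $T$ be the tridiagonal matrix with zero diagonal and off-diagonal entries $(h/p)^{1/2}$, where $p$ runs over the products from left to right. The bidiagonal factorization of the Dirichlet form shows that the positive eigenvalues of $T$ are the numbers $(h\lambda_j')^{1/2}$, $j\ge1$. Also $\|T\|\le2$.

Call a product \emph{active} if it is at most $K^6h$. Setting the entries of the other products to zero changes $T$ by at most $2K^{-3}$ in norm. Apply Lemma \ref{l-abs}, after scaling, to the nonzero rows and columns that remain. We obtain numbers $s_j$ with
\[
 |s_j-(h\lambda_j')^{1/2}|\le3K^{-3},
\]
where the $s_j$ that come from omitted rows are zero and are not listed. For every label not yet assigned that has $s_j\ge K^{-2}$, set $\hat\lambda_j=s_j^2/h$. End the stage by making moves as long as some product is less than $K^2h$.

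\emph{Accuracy.} An assigned value approximates $\lambda_j'$ with relative error $O(1/K)$, and at the first stage $\lambda_j'=\lambda_j$. Suppose that label $j$ is present at some stage and is still unassigned after it. Then $(h\lambda_j')^{1/2}\le2K^{-2}$. All earlier moves had products at most $h$, so Lemma \ref{l-move} gives
\[
 \lambda_j^{-1/2}\ge(K^2/2-6)\sqrt h\ge K^2\sqrt h/3 .
\]
By the same lemma, the chain at the next stage reproduces $\lambda_j^{-1/2}$ with error at most $6K\sqrt h\le(18/K)\lambda_j^{-1/2}$. In particular, label $j$ is still present there. So every label is eventually assigned, with relative error $O(1/K)$.

\emph{Cost.} A move removes and creates $O(1)$ products, so $O(n)$ products occur in all. Keep the current ones in a linked list and in a balanced search tree. The moves and the extraction of active products then cost $O(\log n)$ each. Since $h$ grows by a factor of at least $K^2$ per stage, a product is active in at most four stages. The matrices passed to Lemma \ref{l-abs} thus have total order $O(n)$. The total cost is $O(n\log n+n\log^5K)$.
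\end{proof}

\section{Lower bounds}

The arguments in this section are standard; compare \cite{Ren} for part (2). The order $n$ in Theorem \ref{t3}(1) is the length of the output.

\begin{prop}\label{p-lower}
\begin{itemize}
\item[(1)] An algorithm, randomized or not, that always returns $\lambda_i$ with relative error at most $1/2$ must read all values of $\nu$ on some input.
\item[(2)] For a fixed chain with rational data and irrational $\lambda_i$, error $2^{-2^k}$ requires at least $k-O(1)$ operations. The constant depends on the chain and the algorithm.
\item[(3)] A deterministic algorithm that returns the ordered spectrum with relative error at most $1/2$ needs $\Omega(n\log n)$ operations in the worst case.
\end{itemize}
\end{prop}

Part (2) applies, for instance, to the gap of the simple random walk with $n\ge4$.

\begin{proof}
Take $\pi(v)$ proportional to $4^{-v}$ and $\nu(v,v+1)=x_v\pi(v+1)$, with $x_v>0$. By the triangle inequality, the form $A$ in \eqref{e-edge} lies between $1/4$ and $9/4$ times $\sum_vg_v^2/\pi(v+1)$. So an output with relative error at most $1/2$ satisfies
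\[
 x_{(j)}/8\le\hat\lambda_j\le27x_{(j)}/8,
\]
where $x_{(j)}$ is the $j$th smallest of the $x_v$. If $x_v=1000^v$, then $x_{(i)}$ can be changed by a factor of $1000$ by altering any single coordinate. This proves (1).

For (3), consider the set of positive vectors $x$ on which all ratios $\hat\lambda_{j+1}/\hat\lambda_j$ exceed $27$. It contains every permutation of $(1000^v)_v$, and no vector with two equal coordinates. It therefore has at least $(n-1)!$ connected components. By Ben-Or's theorem \cite{BO}, deciding membership in a subset of $\mathbb R^m$ with $N$ components takes $\Omega(\log N)-O(m)$ operations. This gives (3).

For (2), after $T$ operations every computed number is rational, with numerator and denominator of size at most $\exp(O(2^T))$. By Liouville's inequality, its distance from the irrational algebraic number $\lambda_i$ is at least $\exp(-O(2^T))$.
\end{proof}

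\appendix

\section{Proofs of two lemmas}

\begin{proof}[Proof of Lemma \ref{l-forget}]
Let $T_x\in SL_2(\mathbb R)$ be the transfer matrix of a segment and $\Phi_x$ its lift. Put $Y_y=T_x^{-1}T_{x+yu}$, with lift $\Phi_x^{-1}\Phi_{x+yu}$. We first show that
\begin{equation}\label{e-trace}
 \operatorname{tr}Y_y>0\ \text{ for all }y\in[0,1]
 \quad\Longrightarrow\quad
 |\Phi_{x+yu}-\Phi_x|=O(|y|+1)\ \text{ for all }y\in\mathbb R .
\end{equation}
This is clear for one vertex, so assume there are at least two.

Let $\mathcal J$ be the clockwise rotation by a right angle. For $U\in SL_2(\mathbb R)$ we have $U^{-1}\mathcal J=\mathcal JU^{\top}$. Hence $Y_y$ is an ordered product of shears $\id+y\mathcal Ja_va_v^{\top}$, with vectors $a_v$ independent of $y$. As $s$ increases, $\id+s\mathcal Jaa^{\top}$ turns a direction clockwise with angular speed $\langle a,e\rangle^2$, where $e$ is the current unit vector. Conjugation in $SL_2(\mathbb R)$ preserves this product form. It also preserves any inequality between the angle turned, in half-turns, and an integer.

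The matrix $Y_1$ turns every direction by a positive angle. This angle is less than a half-turn, since otherwise some $Y_y$ with $0<y\le1$ would have a negative eigenvalue, hence a negative trace. So $Y_1$ has no real eigenvector. After a conjugation it is a rotation by an angle $\omega$, and $\omega$ is less than a right angle because the trace is positive.

Every partial product $Y$ of $Y_1$, including one that ends with a fraction of a shear, turns all directions by angles in $[0,\omega]$. By the polar decomposition, the difference between the largest and the smallest turning angle of a matrix in $SL_2(\mathbb R)$ tends to a half-turn as its norm tends to infinity. Hence $\|Y\|\le C$ for an absolute $C$, and the map induced by $Y$ on angles has derivative at most $C^2$.

Now choose the initial direction uniformly. At each moment the current direction has density at least $C^{-2}$ with respect to the uniform law. Averaging the angular speed gives, in radians,
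\[
 \omega\ge\frac1{2C^2}\sum_v|a_v|^2 .
\]
For every real $y$, therefore, $Y_y$ turns each direction by at most $|y|\sum_v|a_v|^2=O(|y|)$. Round this up to a whole number of half-turns, undo the conjugation, and compose with $\Phi_x$. This proves \eqref{e-trace}.

If $C_0$ is large enough, \eqref{e-trace} and the hypothesis give $y_1,y_2\in(0,1]$ such that
\[
 \Psi_1=\Phi^{I_1}_{x+y_1u}(\Phi^{I_1}_x)^{-1},\qquad
 \Psi_2=(\Phi^{I_2}_x)^{-1}\Phi^{I_2}_{x+y_2u}
\]
are lifts of matrices of trace zero. Such a matrix squares to minus the identity. As $\Psi_s\ge\id$, it follows that $\Psi_s^2\ge\id+1$.

If $\Psi_2\Psi_1<\id+1$ held everywhere, then $\Psi_2\Psi_1<\Psi_1^2$ would give $\Psi_2<\Psi_1$, and $\Psi_2\Psi_1<\Psi_2^2$ would give $\Psi_1<\Psi_2$. So $\Psi_2\Psi_1(\phi)\ge\phi+1$ for some $\phi$. With $\alpha=(\Phi^{I_1}_x)^{-1}(\phi)$,
\[
 \Phi^I_{x+u}(\alpha)\ge\Phi_x^{I_2}\Psi_2\Psi_1(\phi)\ge\Phi^I_x(\alpha)+1 .
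\]
Take $\beta=\Phi^I_x(\alpha)+1$. Then $\Phi^I_x\le\beta\le\Phi^I_{x+u}$ on $[\alpha,\alpha+1)$, and periodicity finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l-move}]
At any time, each mass is a cluster of consecutive original vertices, located at the original position of one of them. A move uses a smallest product $\mu r$. So the receiving mass is at least $\mu$, and the gap on the other side of the moving mass is at least $r$ or unbounded. This has two consequences.
\begin{itemize}
\item[(a)] A moving cluster at least doubles in mass. A vertex that belongs to a cluster of mass $\mu$ therefore travels at most $2h/\mu$ from then on.
\item[(b)] A gap that is crossed at least doubles in length. The total mass carried later across an empty interval of length $r$ is therefore at most $2h/r$.
\end{itemize}

Fix a final cluster, located at $0$, say, and a vertex of it with original position $s>0$. Consider the first move that brings this vertex to a position at most $s/2$. By (a), the cluster making this move has mass at most $4h/s$. After the move, $(s/2,s]$ is empty. The other vertices of the final cluster that started beyond $s$ must still cross this interval. By (b), their mass is at most $4h/s$. So the part of the final cluster that started in $[s,\infty)$ has mass at most $8h/s$. This bound extends to all $s>0$, and the same holds on the left.

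Hardy's inequality \cite{Mu} states that, for a measure $m$ on $(0,\infty)$,
\[
 \int\Bigl(\int_0^yg\Bigr)^2dm(y)\le4\sup_{s>0}\{s\,m[s,\infty)\}\int_0^\infty g^2 .
\]
Let $y_v'$ be the final position of vertex $v$. Apply the inequality on both sides of each final cluster. The original intervals spanned by different clusters are disjoint, so
\begin{equation}\label{e-hardy}
 \sum_v\pi(v)\Bigl(\int_{y_v'}^{y_v}g\Bigr)^2\le32h\int_{\mathbb R}g^2 .
\end{equation}

Consider the operator $g\mapsto(\int_0^{y_v}g)_v$ from $L^2(\mathbb R)$ to $\ell^2(\pi)$ modulo constants. The least value of $\int g^2$ over the preimages of $f$ is $\mathcal E(f,f)$. So the nonzero singular values of this operator are the numbers $\lambda_j^{-1/2}$. With $y_v'$ in place of $y_v$, they are the nonzero numbers $(\lambda_j')^{-1/2}$. By \eqref{e-hardy}, the two operators differ by at most $6\sqrt h$ in norm, and the lemma follows from Weyl's inequality.
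\end{proof}

\end{document}
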